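# Berry–Esseen Bounds for Interacting Diffusions with Arbitrarily Many Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ diffusing particles that interact through bounded, measurable, path dependent drifts. Every particle may be of a different type, and the interaction strengths form an arbitrary stochastic matrix $\xi$. We prove a Berry–Esseen bound of Lyapunov form for sums of path functionals, on any finite time horizon. If the column sums of $\xi$ are bounded, the classical theorems of Berry–Esseen and Lindeberg hold as they do for independent particles, with no denseness assumption. Using the mean field centering and variance adds an error of order $N^{-1/2}(\operatorname{Trace}\xi+\operatorname{Trace}\xi\xi^\top)$, and this order is sharp. In particular, the multi-type central limit theorem of Budhiraja and Wu holds without regularity of the interaction, and with the optimal rate under a third moment condition. We obtain the same rate in their common factor theorem when the factor has additive noise.

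**AMS subject classifications:** 60F05; 60K35; 60H10.

**Keywords:** Weakly interacting diffusions, non-exchangeable systems, Berry–Esseen bounds, cumulants, cluster expansions, common factor.

## 1. Introduction

Let $Z^1,\dots,Z^N$ be the $\mathbb R^d$-valued trajectories, on $[0,T]$, of $N$ particles with independent initial conditions and dynamics

$$dZ^i_t=f_i(t,Z^i)\,dt+\sum_{j=1}^N\xi_{ij}\,b_{ij}(t,Z^i,Z^j)\,dt+dW^i_t. \tag{1.1}$$

Here the $W^i$ are independent Brownian motions and $\xi$ is a stochastic matrix. We study the fluctuations of

$$S=\sum_{i=1}^N\phi_i(Z^i),$$

where the $\phi_i$ are real functions on path space.

For exchangeable systems, central limit theorems (CLT) for such sums go back to Sznitman [22] and Shiga and Tanaka [20]. Budhiraja and Wu [4, Theorem 3.1] proved a CLT for a fixed number $K$ of types, each making up a positive fraction of the population, with bounded Lipschitz interactions. They also treated a common factor [4, Theorem 4.2]. Neither theorem has a rate.

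Later work has taken two directions. The first allows more general matrices: spatial weights [17], random graphs [2, 6], and the sequential matrix $\xi_{ij}=1_{\{j<i\}}/(i-1)$ [23]. The closest result to ours is that of Shkolnikov and Yeung [21]. They prove a CLT for smooth coefficients and deterministic matrices with bounded, asymptotically balanced column sums. Their denseness condition reads $m\gg\sqrt N$ on $m$-regular graphs. Normal approximation for Lipschitz systems on sparse spatial random graphs is studied in [5].

The second direction concerns rates for exchangeable systems, with observables of the state at a fixed time. For smooth interactions the rate $N^{-1/2}$ is known in several metrics [1, 3, 7]. For irregular interactions there are correlation estimates and CLTs [8, 12], and Kolmogorov bounds of order $N^{-1/7}$ [24] and $N^{-1/6}$ [11].

The goal of this work is to obtain the optimal rate for general matrices and merely bounded interactions. Suppose for simplicity that the column sums of $\xi$ are bounded, and let $\tau=\sum_i\xi_{ii}+\sum_{i,j}\xi_{ij}^2$. We prove the following.

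* The standardized sum $S$ satisfies the classical Berry–Esseen inequality, with one constant for all such $\xi$, from bounded degree graphs to the complete graph (Theorem 3.1).
* With the mean field centering and variance, the error is of order $\tau/\sqrt N$. The CLT holds for square integrable functionals when $\tau=o(\sqrt N)$ (Theorem 3.2, Corollary 3.1). This condition is implied by the hypotheses of [4] and of [21], and it is sharp.
* The threshold $\sqrt N$ concerns only the centering. The mean field variance is correct as soon as $\tau=o(N)$.

Both theorems are stated in a weighted form that needs no bound on the columns. Theorem 4.1 gives the rate $N^{-1/2}$ in the presence of a common factor whose diffusion matrix is constant. We do not treat the variable diffusion matrices allowed in [4, Theorem 4.2]. Nor do we address convergence in Sobolev spaces [21, 23], unbounded kernels [8, 11], or uniformity in time [1, 3, 24].

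As in [4, 20, 22], the proofs start from Girsanov's theorem. In our generality the Radon–Nikodym derivative has no nondegenerate limit. Instead we cut it into time blocks and write each block as an average of terms that involve only finitely many randomly chosen particles. This gives an analogue, for diffusions, of the interaction graphs of Graham and Méléard [9] and of Kalikow's decomposition [14].

The terms are signed, but on a block of length $h$ their negative parts have mass at most $e^{-c/h}$. Going backward in time, the number of relevant particles grows geometrically with the number of blocks. Giving the $k$-th block a length of order $1/k$ makes the negative parts small enough to offset this growth. These blocks cover any horizon because the harmonic series diverges. Cluster expansions of Girsanov densities have been used before, on lattices and for short times or weak coupling [18, 19]. The induction in Section 5.4 is that of Gruber and Kunz [10].

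Section 2 introduces the model. Sections 3 and 4 state the results without and with a common factor, and Sections 5 and 6 prove them. A combinatorial lemma is proved in the Appendix.

We use the following notation. Let $[N]=\{1,\dots,N\}$, $\mathcal C_d=C([0,T];\mathbb R^d)$ and $\langle g,\mu\rangle=\int g\,d\mu$. The centered functions in $L^2(\mu)$ form $L^2_c(\mu)$. Vectors $w\in\mathbb R^N$ are rows, with $\ell^p$ norms $\|w\|_p$. With $\Phi$ the standard normal distribution function, put

$$d_K(X)=\sup_x|\mathbb P(X\le x)-\Phi(x)|.$$

Unless stated otherwise, $\kappa,\kappa_0,\kappa_1,c,c_0$ are positive constants that depend only on $T$ and on the numbers $L,\Lambda$ of Section 2. The values of $\kappa$ and $c$ may change from line to line.

## 2. Model

The following is assumed for (1.1) throughout.

**Condition 2.1.**

(a) $\xi_{ij}\ge0$ and $\sum_j\xi_{ij}=1$ for all $i$.

(b) The maps $b_{ij}:[0,T]\times\mathcal C_d\times\mathcal C_d\to\mathbb R^d$ are progressively measurable, and $|b_{ij}|\le L$.

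(c) Each $f_i$ is progressively measurable. The equation $dX=f_i(t,X)\,dt+dW$, with the initial law of particle $i$, has a weak solution that is unique in law.

By Girsanov's theorem, (c) persists when a bounded progressively measurable drift is added. Uniqueness in law gives the martingale representation property [13, Theorem III.4.29]: a square integrable functional of the solution is a function of $X_0$ plus a stochastic integral against the driving Brownian motion. Solutions with independent initial conditions and independent noises are therefore independent. By Girsanov's theorem again, (1.1) is well posed in law.

The associated nonlinear system consists of independent processes

$$dX^i_t=f_i(t,X^i)\,dt+\sum_j\xi_{ij}\langle b_{ij}(t,X^i,\cdot),\mu^j\rangle\,dt+dW^i_t,\qquad \mu^i=\mathcal L(X^i), \tag{2.1}$$

with the same initial laws. It is well posed by the usual Picard iteration. Indeed, by Pinsker's inequality, the largest squared total variation distance on $[0,t]$ between the outputs is at most a constant times the time integral of the same quantity for the inputs.

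Fix $\Lambda\ge1$. We call $w\in(0,\infty)^N$ **admissible** if $w\xi\le\Lambda w$ coordinatewise. We say that $\xi$ has **bounded columns** if $\sum_i\xi_{ij}\le\Lambda$ for all $j$, that is, if constant vectors are admissible. Every $z\in(0,\infty)^N$ has the majorant

$$w=\sum_{n\ge0}(2\Lambda)^{-n}z\xi^n, \tag{2.2}$$

which is admissible with $2\Lambda$ in place of $\Lambda$. If $\xi$ has bounded columns, then $\|w\|_p\le2\|z\|_p$ for all $p\in[1,\infty]$.

## 3. Fluctuations for systems with arbitrarily many types

Write $\sigma^2=\operatorname{Var}S$. Quantities by which we divide are assumed to be nonzero.

### 3.1. Berry–Esseen theorem

**Theorem 3.1.**

(a) If $w$ is admissible and $\mathbb E|\phi_i(Z^i)|^3\le w_i^3$ for all $i$, then

$$d_K\Big(\frac{S-\mathbb ES}{\sigma}\Big)\le\kappa\,\frac{\|w\|_3^3}{\sigma^3}.$$

(b) If $w$ is admissible and $|\phi_i|\le w_i$ for all $i$, then the cumulants of $S$ satisfy $|\operatorname{cum}_m(S)|\le\kappa^m\,m!\,\|w\|_m^m$ for all $m\ge1$.

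(c) Suppose that $\xi$ has bounded columns. Let $\zeta_i=\phi_i(Z^i)-\mathbb E\phi_i(Z^i)$ and $s^2=\sum_i\mathbb E\zeta_i^2<\infty$. Then

$$c\,s^2\le\sigma^2\le\kappa s^2,\qquad d_K\Big(\frac{S-\mathbb ES}{\sigma}\Big)\le\frac{\kappa}{s^3}\sum_i\mathbb E|\zeta_i|^3 .$$

For a sequence of such systems with common $L,T,\Lambda$, we have $(S-\mathbb ES)/\sigma\Rightarrow\mathcal N(0,1)$ whenever $s^{-2}\sum_i\mathbb E[\zeta_i^2;|\zeta_i|>\varepsilon s]\to0$ for every $\varepsilon>0$.

### 3.2. An integral operator

Let $\mathcal H=\bigoplus_iL^2_c(\mu^i)$ and $b^c_{ij}(t,x,y)=b_{ij}(t,x,y)-\langle b_{ij}(t,x,\cdot),\mu^j\rangle$. With $(X^i,W^i)$ as in (2.1), define $A:\mathcal H\to\mathcal H$ by

$$(A\psi)_j(y)=\sum_i\xi_{ij}\,\mathbb E\Big[\psi_i(X^i)\int_0^Tb^c_{ij}(t,X^i,y)\cdot dW^i_t\Big].$$

**Lemma 3.1.** The operator $I-A$ is invertible. If $w$ is admissible, $\phi\in\mathcal H$ and $\|\phi_i\|_{L^2(\mu^i)}\le w_i$, then $\psi=(I-A)^{-1}\phi$ satisfies $\|\psi_i-\phi_i\|_\infty\le\kappa w_i$. If $\xi$ has bounded columns, then $\|A\|+\|(I-A)^{-1}\|\le\kappa$.

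### 3.3. Central limit theorem with mean field centering

For $\phi\in\mathcal H$ and admissible $w$, put $\varsigma=\|(I-A)^{-1}\phi\|_{\mathcal H}$ and

$$\Delta=\sum_{i,j}w_i\xi_{ij}^2+\sup_{n\ge1}\Lambda^{-n}\sum_iw_i(\xi^n)_{ii},\qquad \Delta'=\min\Big\{\|w\|_\infty\Delta,\ \big(\|w\|_3^3\,\Delta\big)^{1/2}\Big\}.$$

**Theorem 3.2.** Let $w$ be admissible, $\phi\in\mathcal H$, and $\|\phi_i\|_{L^3(\mu^i)}\le w_i$ for all $i$. Then $|\mathbb ES|\le\kappa\Delta$, $|\sigma^2-\varsigma^2|\le\kappa\Delta'$, and

$$d_K\Big(\frac{S-\mathbb ES}{\varsigma}\Big)\le\kappa\Big(\frac{\|w\|_3^3}{\varsigma^3}+\frac{\Delta'}{\varsigma^2}\Big),\qquad d_K\Big(\frac S\varsigma\Big)\le\kappa\Big(\frac{\|w\|_3^3}{\varsigma^3}+\frac{\Delta}{\varsigma}\Big).$$

Recall $\tau=\sum_i\xi_{ii}+\sum_{i,j}\xi_{ij}^2$, and note that $\tau\ge1$.

**Corollary 3.1.** Suppose that $\xi$ has bounded columns. Let $\phi_i=N^{-1/2}\varphi_i$ with $\varphi_i\in L_c^2(\mu^i)$ and $\|\phi\|_{\mathcal H}\ge1$.

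(a) With $m_3=\max_i\|\varphi_i\|_{L^3(\mu^i)}$,

$$d_K\Big(\frac S\varsigma\Big)\le\kappa m_3^3\,\frac{\tau}{\sqrt N},\qquad d_K\Big(\frac{S-\mathbb ES}\varsigma\Big)\le\kappa m_3^3\Big(\frac1{\sqrt N}+\frac\tau N\Big).$$

(b) Consider a sequence of such systems with common $L,T,\Lambda$. If $\tau=o(\sqrt N)$ and the variables $\varphi_i(X^i)^2$ are uniformly integrable in $(i,N)$, then $S/\varsigma\Rightarrow\mathcal N(0,1)$.

### 3.4. Applications and sharpness

**Example 3.1 (multi-type systems).** Let there be $K$ types, of sizes $N_1,\dots,N_K$. The model of [4, Section 2] is (1.1) with $\xi_{ij}=1/(KN_\gamma)$ and $b_{ij}=Kb_{\alpha\gamma}$, for $i$ of type $\alpha$ and $j$ of type $\gamma$.

If $N_\alpha/N\to\lambda_\alpha>0$, then the column sums and $\tau$ are bounded. On vectors of the form $\psi_i=N_\alpha^{-1/2}\psi_\alpha$, the operator $A$ acts as the operator of [4, Section 3.2], with $N_\alpha/N$ in place of $\lambda_\alpha$. So Corollary 3.1(b) and the Cramér–Wold device give [4, Theorem 3.1] for bounded measurable $b_{\alpha\gamma}$. Part (a) gives the rate $N^{-1/2}$.

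The sizes need not be comparable. Let $n=\min_\alpha N_\alpha$ and $\phi_i=\sqrt n\,\varphi_\alpha/N_\alpha$, with $\varphi_\alpha$ centered and of $L^3$ norm at most one. Then $w_i=\sqrt n/N_\alpha$ is admissible with $\Lambda=1$, and Theorem 3.2 gives

$$d_K(S/\varsigma)\le\kappa\, n^{-1/2}\big(K\varsigma^{-3}+\varsigma^{-1}\big).$$

**Example 3.2 (networks).** Let $\xi$ be the random walk matrix of a simple $m$-regular graph, so that $\tau=N/m$. Suppose that the coefficients, initial laws and test functions do not depend on the indices. Then $A$ preserves constant vectors, and $\varsigma^2$ is the classical variance of the exchangeable system. After centering at $\mathbb ES$, the classical Gaussian limit therefore holds whenever $m\to\infty$, with error $O(N^{-1/2}+m^{-1})$.

For general $\xi$ with zero diagonal, the denseness hypothesis of [21] includes

$$\max_{i,j}\xi_{ij}\ \sum_{i,j}\Big|\xi_{ij}-\frac1{N-1}\Big|=o(\sqrt N).$$

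The left side is at least $\tau-N/(N-1)$, so this hypothesis implies $\tau=o(\sqrt N)$.

The sequential matrix of [23], completed by $\xi_{11}=1$ and $b_{11}=0$, has unbounded column sums. However, $w_i=N^{-1/2}(N/i)^{1/4}$ is admissible with $\Lambda=9$, and $\|w\|_3^3\le4N^{-1/2}$. So Theorem 3.1(a) again gives a bound of order $N^{-1/2}\sigma^{-3}$.

**Example 3.3 (sharpness).** Theorem 3.1 is of optimal order already for independent particles. For Corollary 3.1, take $d=T=1$, $f_i=0$, and $K$ groups of size $n=N/K$, with $\xi_{ij}=1/n$ inside each group. Then $\tau=2K$. Let the $Z^i_0$ be fair signs, and put

$$b_{ij}(t,x,y)=\operatorname{sgn}y_0,\qquad \phi_i(x)=N^{-1/2}\big(\cos(x_1-x_0)-e^{-1/2}\big).$$

Then $\phi\in\mathcal H$, and

$$\mathbb ES=\sqrt{N/e}\,\big(\cos^n(1/n)-1\big)\le-c\,\tau/\sqrt N .$$

By Theorem 3.1(c), $\sigma$ is of order one and $\mathbb P(S\le0)\ge\Phi(c\tau/\sqrt N)-\kappa N^{-1/2}$. Hence

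$$d_K(S/\varsigma)\ge c\min\{1,\tau/\sqrt N\}-\kappa N^{-1/2}.$$

So neither the order $\tau/\sqrt N$ nor the condition $\tau=o(\sqrt N)$ can be improved.

The column condition in Theorem 3.1(c) cannot be dropped either. With the same coefficients, take $\xi_{i1}=1$ for all $i$ and $\phi_i(x)=x_1-x_0$. Then $S/\sigma$ converges to a fair sign.

## 4. Particle systems with a common factor

Let there be $K$ types with $N_\alpha\ge\lambda N$, where $\lambda>0$. Let $\boldsymbol\mu^N_t$ be the vector of their empirical measures at time $t$. For $i$ of type $\alpha$, consider

$$dZ^i_t=b_\alpha(Z^i_t,U_t,\boldsymbol\mu^N_t)\,dt+dW^i_t,\qquad dU_t=\bar b(U_t,\boldsymbol\mu_t^N)\,dt+\Sigma\,d\bar W_t. \tag{4.1}$$

Here $\Sigma$ is a constant matrix. All initial conditions and Brownian motions are independent, and the law of $Z^i_0$ depends only on $\alpha$. The next condition collects the assumptions of [4] for this model.

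**Condition 4.1.** The initial laws have second moments. The maps $b_\alpha,\bar b$ are bounded and Lipschitz, with the bounded-Lipschitz metric on measures. For each $g\in\{b_1,\dots,b_K,\bar b\}$ there are bounded continuous $g_{(1)},g_{(2),\gamma}$, a constant $c_g$, and a finite set $\mathcal J_g$ of bounded measurable functions such that, for $r=(y,\boldsymbol\nu)$ and $r'=(y',\boldsymbol\nu')$,

$$\Big|g(x,r')-g(x,r)-g_{(1)}(x,r)(y'-y)-\sum_\gamma\langle g_{(2),\gamma}(x,r,\cdot),\nu'_\gamma-\nu_\gamma\rangle\Big|\le c_g\big(|y'-y|^2+e_g\big),$$

where

$$e_g=e_g(x,r,\boldsymbol\nu')=\sum_\gamma\sum_{h\in\mathcal J_g}\langle h(x,y,\cdot),\nu_\gamma'-\nu_\gamma\rangle^2.$$

For $g=\bar b$ nothing depends on $x$, and in addition $|\bar b(r')-\bar b(r)|^2\le c_{\bar b}(|y'-y|^2+e_{\bar b})$.

Let $\mathcal G=\sigma(U_0,\bar W)$. The limit system $(X^i,Y)$ is (4.1) with $Y_0=U_0$ and with $\boldsymbol\mu^N_t$ replaced by the time marginals $\boldsymbol\mu_t$ of $\mu^\alpha=\mathcal L(X^i\mid\mathcal G)$. It is well posed by [4, Theorem 4.1 and Remark 4.1].

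Put $r_t=(Y_t,\boldsymbol\mu_t)$. Let $\mathcal E$ be the fundamental matrix of $\dot{\mathcal E}_t=\bar b_{(1)}(r_t)\mathcal E_t$. Let $g^c_{(2),\gamma}$ be $g_{(2),\gamma}$ centered in its last variable under $\nu_\gamma$. For $i$ of type $\alpha$ and $j$ of type $\gamma$, set $\xi_{ij}=1/(KN_\gamma)$, $f_i=0$, and

$$\begin{aligned}
s_\gamma(t,z)&=\int_0^t\mathcal E_t\mathcal E_u^{-1}\,\bar b^c_{(2),\gamma}(r_u,z_u)\,du,\\
b_{ij}(t,x,z)&=b_\alpha(x_t,r_t)+K\big[b^c_{\alpha,(2),\gamma}(x_t,r_t,z_t)+b_{\alpha,(1)}(x_t,r_t)\,s_\gamma(t,z)\big].
\end{aligned} \tag{4.2}$$

For each realization of $(U_0,\bar W)$, this is a model of the form (1.1) with a nonrandom bound $L$. Its nonlinear laws are the $\mu^\alpha$, because the bracket is centered in $z$. Its operator $A$ corresponds, as in Example 3.1, to the random operator of [4, Section 6.3].

**Theorem 4.1.** Assume Condition 4.1, and let $\varphi_\alpha\in L^3(\mu^\alpha)$ a.s. Put $\varphi^c_\alpha=\varphi_\alpha-\langle\varphi_\alpha,\mu^\alpha\rangle$, $\phi_i=N_\alpha^{-1/2}\varphi^c_\alpha$ and $\varsigma=\|(I-A)^{-1}\phi\|_{\mathcal H}$. Then, a.s. on $\{\varsigma>0\}$,

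$$\sup_x\big|\mathbb P(S\le x\mid\mathcal G)-\Phi(x/\varsigma)\big|\le\frac{\kappa}{\sqrt N}\cdot\frac{\max_\alpha\|\varphi^c_\alpha\|^3_{L^3(\mu^\alpha)}}{\max_\alpha\|\varphi^c_\alpha\|^3_{L^2(\mu^\alpha)}}.$$

The constant $\kappa$ is nonrandom and depends only on $T,K,\lambda$ and the coefficients.

## 5. Proofs for the case without a common factor

### 5.1. An expansion of the Girsanov density

Let $X^1,\dots,X^N$ be the coordinates on $\mathcal C_d^N$, and let $Q$ be the law of (1.1). Given progressively measurable $c_{ij}(t,x)$ bounded by $L$, let $\nu_i$ be the law of

$$dX^i=\Big(f_i+\sum_j\xi_{ij}c_{ij}\Big)(t,X^i)\,dt+dB^i,$$

with the initial law of particle $i$. Put $P=\bigotimes_i\nu_i$. We use two choices of $c_{ij}$.

* **(M)** $c_{ij}(t,X^i)=\mathbb E_Q[b_{ij}(t,X^i,X^j)\mid X^i_{[0,t]}]$. By the innovation theorem, $\nu_i=\mathcal L(Z^i)$.
* **(N)** $c_{ij}(t,x)=\langle b_{ij}(t,x,\cdot),\mu^j\rangle$. Then $\nu_i=\mu^i$.

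Norms of random variables refer to $P$. Put $\beta_{ij}(t)=b_{ij}(t,X^i,X^j)-c_{ij}(t,X^i)$, so that $|\beta_{ij}|\le2L$. The density $dQ/dP$ is the product over $i$ of the stochastic exponentials of $\int\sum_j\xi_{ij}\beta_{ij}\cdot dB^i$. Under $Q$, the processes $W^i=B^i-\int\sum_j\xi_{ij}\beta_{ij}\,dt$ are independent Brownian motions.

Set

$$q=\frac1{16\Lambda^4},\qquad q_0=\frac q{2e^2},\qquad p_k=k+3,\qquad \epsilon_k=2^{-k-3}.$$

Define $t_0=T$ and $t_k=\big(t_{k-1}-q_0^2/(2L^2p_k)\big)^+$. Since $\sum_k1/p_k=\infty$, there is a first $M$ with $t_M=0$. It depends only on $L,T,\Lambda$.

A **site** is a pair $s=(i,k)\in[N]\times[M]$. It represents particle $i$ during $[t_k,t_{k-1}]$, and $k$ is its **level**. On an auxiliary probability space with expectation $\mathbf E$, give the sites independent random words $\omega_s$, with

$$\mathbf P\big(\omega_{(i,k)}=(j_1,\dots,j_n)\big)=\pi_n\,\xi_{ij_1}\cdots\xi_{ij_n},\qquad\pi_n=(1-q)q^n,\quad n\ge0.$$

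If $\omega_s=(j_1,\dots,j_n)$, define

$$\mathcal I^0=1,\qquad\mathcal I^r_t=\int_0^t1_{[t_k,t_{k-1}]}(u)\,\mathcal I^{r-1}_u\,\beta_{ij_r}(u)\cdot dB^i_u,\qquad Y_s(t)=1_{\{n\ge1\}}\,\mathcal I^n_t/\pi_n,$$

and write $Y_s=Y_s(T)$. Expanding the stochastic exponential of each site in iterated integrals gives

$$\frac{dQ}{dP}=\mathbf E\prod_s(1+Y_s).$$

The series converges absolutely in every $L^p(P)$, $p<\infty$, because the Burkholder–Davis–Gundy inequality gives $\|\mathcal I^n_T\|_p\le C_p^n/\sqrt{n!}$. Hence, for $F\in L^{3/2}(P)$,

$$\mathbb E_QF=\mathbf E[F]_\omega,\qquad\text{where }\ [F]_\omega=\mathbb E_P\Big[F\prod_s(1+Y_s)\Big]. \tag{5.1}$$

Draw an arrow from $(i,k)$ to $(i,k+1)$ when $k<M$, and from $(i,k)$ to $(j,k)$ for each letter $j$ of $\omega_{(i,k)}$. For $J\subset[N]$, let $C(J)$ be the set of sites reachable from $J\times\{1\}$, including these starting sites. Let $V(J)$ be the set of particles occurring in $C(J)$. For a set $D$ of sites, put $\Gamma(D)=\prod_{(i,k)\in D}(1+\epsilon_k)$.

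**Lemma 5.1.** Let $F\in L^{3/2}(P)$ depend only on $(X^i)_{i\in J}$. Then, with $\kappa_0=9^{M/3}$,

$$[F]_\omega=\mathbb E_P\Big[F\prod_{s\in C(J)}(1+Y_s)\Big],\qquad|[F]_\omega|\le\kappa_0^{|J|}\,\|F\|_{3/2}\,\Gamma(C(J)).$$

*Proof.* The sites of particle $j$ in $C(J)$ cover an interval $[0,T_j]$, where we take $T_j=0$ for $j\notin V(J)$. The variable $F\prod_{C(J)}(1+Y_s)$ is measurable with respect to $\sigma(X^j_{[0,T_j]},\,j\in[N])$. Enlarge the filtration at time zero by this $\sigma$-field. Since $P$ is a product measure, each $B^j_t-B^j_{t\wedge T_j}$ remains a martingale. So the $Y_s(\cdot)$ with $s\notin C(J)$ remain martingales. They have all moments and zero mutual covariations. Thus $\prod_{s\notin C(J)}(1+Y_s)$ has conditional mean one, which proves the identity.

For the bound, fix a site $s=(i,k)$ with a word of length $n$, and let $p=p_k$. The vector martingale $\mathbf I=(q_0^{-r}\mathcal I^r)_{r=0}^n$ has $|\mathbf I_0|=1$. Its total quadratic variation grows only on $[t_k,t_{k-1}]$, at rate at most $4L^2q_0^{-2}|\mathbf I|^2$. By Itô's formula,

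$$\Psi_t=e^{-2p}\,|\mathbf I_t|^p\exp\Big(2p^2L^2q_0^{-2}\,\big|[t_k,t_{k-1}]\cap[t,T]\big|\Big)$$

is a supermartingale. The choice of $t_k$ gives $\Psi_0\le e^{-p}$. Since $\pi_n\ge(q/2)^n$ for $n\ge1$, we have $|Y_s(t)|\le e^{-2}|\mathbf I_t|$, and so $|Y_s(t)|^p\le\Psi_t$.

Now use $|1+y|\le1+y+2|y|^p$ and $|1+y|^3\le8+4|y|^p$. We obtain nonnegative continuous supermartingales

$$G_s=1+Y_s(\cdot)+2\Psi\ \ge\ |1+Y_s(\cdot)|,\qquad G'_s=8+4\Psi\ \ge\ |1+Y_s(\cdot)|^3,$$

with $G_s(0)\le1+2e^{-p_k}\le1+\epsilon_k$ and $G_s'(0)\le9$. Those belonging to different sites have zero covariation, so their products are supermartingales.

Let $G$ be the product of $G_s(T)$ over the sites of $C(J)$ whose particle is not in $J$. Hölder's inequality for the measure $G\,dP$ gives

$$|[F]_\omega|\le\mathbb E_P\big[|F|^{3/2}G\big]^{2/3}\ \mathbb E_P\Big[G\prod_{s\in J\times[M]}G_s'(T)\Big]^{1/3}.$$

The second expectation is at most $9^{M|J|}\Gamma(C(J))$. The factors of $G$ remain supermartingales when the filtration is enlarged by $\sigma(X^i,\,i\in J)$. So the first expectation is at most $\|F\|_{3/2}^{3/2}\,\Gamma(C(J))$. ∎

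The identity in Lemma 5.1 has two consequences, which we call **locality**. First, $1_{\{V(J)=V\}}[F]_\omega$ depends only on the words at sites of particles in $V$. Second, if $F'$ depends only on $(X^i)_{i\in J'}$ and $V(J)\cap V(J')=\emptyset$, then $[FF']_\omega=[F]_\omega[F']_\omega$.

### 5.2. Comparison with a branching process

Given $i_1,\dots,i_m\in[N]$, not necessarily distinct, we build a labelled forest $\mathcal F=(\mathcal T_1,\dots,\mathcal T_m)$. The root of $\mathcal T_r$ has label $i_r$ and is born at level 1. An individual $v$ with label $\ell_v$, born at level $k(v)$, visits the sites $(\ell_v,k)$ for $k(v)\le k\le M$. At each of them it receives a word, and it has one child, born at level $k$, for each letter. The letter is the child's label.

Visits are processed in breadth-first order. The first visitor of a site $s$ receives $\omega_s$ and is called the **owner** of $s$. Later visitors receive fresh independent copies of $\omega_s$.

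The set of visited sites is closed under the arrows, so it contains $C(\{i_1,\dots,i_m\})$. The unlabelled trees, with their levels, are i.i.d.; we call them the **shape**. Given the shape, the labels form a tree-indexed Markov chain with kernel $\xi$.

Let $|\mathcal F|$ be the number of individuals, and let $h$ be one plus the largest generation, the roots having generation zero. Put $\Gamma(\mathcal F)=\prod_v\prod_{k\ge k(v)}(1+\epsilon_k)$. Then $\Gamma(\mathcal F)\ge\Gamma(C(\{i_1,\dots,i_m\}))$.

**Lemma 5.2.** Let $\rho=\exp(2^{-M-4})$. For $m\le5$,

$$\mathbf E\big[\Gamma(\mathcal F)\,\rho^{2|\mathcal F|}\,|\mathcal F|^4\,\Lambda^{2h}\big]\le\kappa .$$

*Proof.* By independence we may take $m=1$. Let $g(x)=\sum_n\pi_nx^n$ and $\bar q=q/(1-q)\le1/(15\Lambda^4)$. For $0\le y\le1/2$,

$$\log g(e^y)=-\log\big(1-\bar q(e^y-1)\big)\le y/4.$$

Let $\chi^{(n)}_k$ be the expectation of $\Gamma(\mathcal F)^2\rho^{8|\mathcal F|}$, computed on the first $n$ generations of a tree whose root is born at level $k$. Then $\chi^{(0)}_k=1$ and

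$$\chi_k^{(n+1)}=\rho^8\prod_{l=k}^M(1+\epsilon_l)^2\,g(\chi_l^{(n)}).$$

By induction $\log\chi^{(n)}_k\le2^{-k}$, because $2^{-M-1}+\sum_{l=k}^M(2^{-l-2}+2^{-l-2})=2^{-k}$. Thus $\mathbf E[\Gamma(\mathcal F)^2\rho^{8|\mathcal F|}]\le e^{1/2}$.

Generation $n$ has expected size $\binom{n+M-1}n\bar q^n\le2^M(2\bar q)^n$. Hence $\mathbf E\Lambda^{4h}\le\kappa$. The Cauchy–Schwarz inequality completes the proof. ∎

Call $\mathcal T_r$ **clean** if each of its individuals has a label carried by no other individual of $\mathcal F$.

**Lemma 5.3.** Use the choice (N), and let $F=F(X^{i_1},\dots,X^{i_m})\in L^{3/2}(P)$.

(a) If $m=1$ and $\mathcal T_1$ is clean, then $[F]_\omega=\mathbb E_PF$.

(b) If $F$ is centered in its $r$-th argument and $\mathcal T_r$ is clean, then $[F]_\omega=0$.

*Proof.* Expand $[F]_\omega=\sum_D\mathbb E_P[F\prod_{s\in D}Y_s]$, where $D$ ranges over the sets of sites in $C(\{i_1,\dots,i_m\})$ with nonempty words.

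Suppose that some site of $D$ is owned in a clean tree. Choose such a site $s$ whose owner $v$ has maximal generation in that tree. Let $j$ be the label of a child of $v$ coming from $\omega_s$. By cleanness and maximality, $X^j$ occurs in the product only once, through the integrand $\beta_{\ell_vj}$ of $Y_s$. This integrand is centered in $X^j$. Conditioning on the other coordinates shows that the term vanishes.

In (a), only $D=\emptyset$ remains. In the remaining terms of (b), $X^{i_r}$ occurs only as the $r$-th argument of $F$, so these terms vanish too. ∎

### 5.3. Means and covariances

Fix an admissible $w$. Condition on the shape, and consider one tree, possibly enlarged by making other roots children of its root. Its generations are at most $h$. Let $\mathbf E_w$ and $\mathbf P_w$ denote integration over the labels, with the root label integrated against the measure $w$. For any individual $v$, of generation $|v|$, admissibility gives

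$$\mathbf P_w(\ell_v=j)\le\Lambda^{|v|}w_j. \tag{5.2}$$

Put $\vartheta_j=\sum_l\xi_{jl}^2\le1$. We claim that

$$\mathbf E_w\vartheta_{\ell_v}\le\Lambda^h\Delta,\qquad\mathbf P_w(\ell_v=\ell_{v'})\le\Lambda^h\Delta\quad\text{for }v\ne v'. \tag{5.3}$$

The first bound follows from (5.2). If $v'$ is the ancestor of $v$ at distance $n$, the second quantity is at most $\Lambda^{|v'|}\sum_jw_j(\xi^n)_{jj}\le\Lambda^h\Delta$. If neither is an ancestor of the other, condition on the labels $j,j'$ of their parents and use $\sum_l\xi_{jl}\xi_{j'l}\le(\vartheta_j+\vartheta_{j'})/2$.

Finally, bounding $w_{\ell_v}$ by $\|w\|_\infty$, or using Cauchy–Schwarz and (5.2), we get

$$0\le\chi\le1,\quad\mathbf E_w\chi\le\Lambda^h\Delta\quad\Longrightarrow\quad\mathbf E_w[\chi\,w_{\ell_v}]\le\Lambda^h\Delta'. \tag{5.4}$$

The next lemma is a form of sharp propagation of chaos. Related entropy estimates are due to Lacker [15] and to Lacker, Yeung and Zhou [16].

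**Lemma 5.4.** Use (N). There are numbers $\delta_i\ge0$ such that $|\mathbb E_QF-\mathbb E_PF|\le\delta_i\|F\|_{3/2}$ for all $F=F(X^i)$. For every admissible $w$ they satisfy

$$\sum_iw_i\delta_i\le\kappa\Delta,\qquad\sum_iw_i^2\delta_i\le\kappa\Delta'.$$

*Proof.* By (5.1) and Lemmas 5.1 and 5.3(a), we can take $\delta_i=2\kappa_0\mathbf E[\Gamma(\mathcal F);\mathcal T_1\text{ not clean}]$, where the root has label $i$. Take a union bound over pairs of individuals. Then apply (5.3), (5.4) with $v$ the root, and Lemma 5.2. ∎

**Lemma 5.5.** Let $R=\sum_{i,j}\xi_{ij}u_{ij}(X^i,X^j)$ and $R'=\sum_{i,j}\xi_{ij}u'_{ij}(X^i,X^j)$.

(a) Use (M). If $|u_{ij}(x,y)|\le\bar u_i(x)$ and $\|\bar u_i(X^i)\|_2\le w_i$, then $\operatorname{Var}_QR\le\kappa\|w\|_2^2$.

(b) Use (N). Suppose that $\|u_{ij}(X^i,X^j)\|_3\le w_i$, that $\|u'_{ij}(X^i,X^j)\|_3\le w_i$, and that $u_{ij}$ is centered in each argument. Then $|\operatorname{Cov}_Q(R,R')|\le\kappa\Delta'$.

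*Proof.* Let $F=u_{ij}(X^i,X^j)$ and $F'=u'_{kl}(X^k,X^l)$, with $u'=u$ in case (a). Let $J=\{i,j\}$, $J'=\{k,l\}$, and let $\omega'$ be an independent copy of $\omega$. By locality, the contributions of disjoint particle sets cancel, so

$$\operatorname{Cov}_Q(F,F')=\mathbf E\big[[FF']_\omega;\,V_\omega(J)\cap V_\omega(J')\ne\emptyset\big]-\mathbf E\big[[F]_\omega[F']_{\omega'};\,V_\omega(J)\cap V_{\omega'}(J')\ne\emptyset\big].$$

For the first term, use the forest with roots $i,j,k,l$ built from $\omega$. For the second, build $\mathcal T_1,\mathcal T_2$ from $\omega$ and $\mathcal T_3,\mathcal T_4$ from $\omega'$. The two forests have the same law.

Let $\mathcal A$ be the event that $\mathcal T_1\cup\mathcal T_2$ and $\mathcal T_3\cup\mathcal T_4$ share a label. Off $\mathcal A$, each half owns all the sites it visits, so the two particle sets are disjoint. Lemma 5.1 therefore gives

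$$|\operatorname{Cov}_Q(F,F')|\le\kappa\,w_iw_k\,\mathbf E[\Gamma(\mathcal F);\mathcal A]. \tag{5.5}$$

This holds for all indices in case (b), and for $i\ne k$ in case (a). Summing against $\xi_{ij}\xi_{kl}$ makes the second root a child of the first, and the fourth a child of the third. Summing over $i,k$ then leaves two trees, whose labels are integrated against $\mathbf P_w\otimes\mathbf P_w$.

(a) By (5.2), for $v$ in the first tree and $v'$ in the second, the event $\{\ell_v=\ell_{v'}\}$ has measure at most $\Lambda^{2h}\|w\|_2^2$. A union bound and Lemma 5.2 handle the terms with $i\neq k$. The terms with $i=k$ sum to at most $\sum_i\mathbb E_Q\bar u_i(X^i)^2\le\|w\|_2^2$.

(b) By Lemma 5.3(b), we may add to $\mathcal A$ in (5.5) the requirement that neither $\mathcal T_1$ nor $\mathcal T_2$ is clean. Then there are $v$ in the first tree and $v'$ in the second with $\ell_v=\ell_{v'}$. Moreover, some $x\ne v$ in the first tree has a repeated label. There are two cases.

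In the first case, two individuals of the first tree share a label. For fixed individuals, this event together with $\{\ell_v=\ell_{v'}\}$ has measure at most $\Lambda^{2h}\Delta'$, by (5.2)–(5.4).

In the second case, $\ell_x=\ell_{x'}$ for some $x'\ne v'$ in the second tree. For fixed individuals the measure is $\sum_{y,z}m(y,z)m'(y,z)$, where $m(y,z)=\mathbf P_w(\ell_x=y,\ell_v=z)$ and $m'$ is defined likewise. One of $x,v$, say $x$, is not an ancestor of the other. Let $o$ be its parent. Then $m(y,z)=\mathbf E_w[\xi_{\ell_oy};\ell_v=z]$. By Cauchy–Schwarz and (5.2)–(5.4),

$$\sum_{y,z}m(y,z)^2\le\Lambda^h\,\mathbf E_w[\vartheta_{\ell_o}w_{\ell_v}]\le\Lambda^{2h}\Delta'.$$

The same bound holds for $m'$, so the measure is again at most $\Lambda^{2h}\Delta'$.

Each case involves at most $|\mathcal F|^4$ choices of individuals. Lemma 5.2 completes the proof. ∎

### 5.4. A zero-free region

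Let $a_i=a_i(X^i)\in L^{3/2}(P)$ be complex valued, and put $a^J=\prod_{i\in J}a_i$. For $O\subset[N]$ define

$$\Xi_O(a)=\sum_{J\subset O}\mathbf E\big[[a^J]_\omega;\,V(J)\subset O\big].$$

This is a continuous polynomial in $(a_i)_{i\in O}$. We have $\Xi_\emptyset=1$ and $\Xi_{[N]}=\mathbb E_Q\prod_i(1+a_i)$.

Let $U\subset O$. Say that $J$ is **attached** to $U$ if the sets $U$ and $V(\{i\})$, $i\in J$, have a connected intersection graph. The empty set is attached. Let $\mathcal A_J$ be the event that $J$ is attached to $U$ and $V(J)\subset O$.

Every set of indices splits uniquely into an attached part $J$ and a remainder $J'$ with $V(J')\cap(U\cup V(J))=\emptyset$. So locality gives

$$\Xi_O=\sum_J\mathbf E\big[[a^J]_\omega\,\Xi_{O\setminus(U\cup V(J))};\,\mathcal A_J\big]. \tag{5.6}$$

The following lemma is proved in the Appendix.

**Lemma 5.6.** Let $u_i\ge0$, $u^J=\prod_{i\in J}u_i$, and

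$$\eta_{iy}=u_i\,\mathbf E\big[\Gamma(C(\{i\}))\,\rho^{2|V(\{i\})|};\,y\in V(\{i\})\big],\qquad\eta_y=\sum_i\eta_{iy}.$$

If $e^{\eta_y}\le\rho$ for all $y\in O\setminus U$, then

$$\sum_Ju^J\,\mathbf E\big[\Gamma(C(J))\,\rho^{|V(J)|};\,\mathcal A_J\big]\le\exp\Big(\sum_{y\in U}\eta_y\Big).$$

Take $u_i=\kappa_0w_i$ with $w$ admissible. Then (5.2) and Lemma 5.2 give $\eta_y\le\kappa_1w_y$. Fix $c_0\in(0,1]$ such that $e^{\kappa_1c_0}\le2-1/\rho$, and note that $2-1/\rho\le\rho$.

**Lemma 5.7.** Let $w$ be admissible, $\|a_i\|_{3/2}\le w_i$ for all $i$, and $w_y\le c_0$ for all $y\in O$. Then $\Xi_O\neq0$, and

$$\Big|\frac{\Xi_O}{\Xi_{O\setminus\{x\}}}-1\Big|\le1-\frac1\rho\quad(x\in O),\qquad|\Xi_{[N]}|\le|\Xi_O|\exp\Big(\kappa_1\sum_{y\notin O}w_y\Big).$$

*Proof.* We prove the first bound by induction on $|O|$. The induction hypothesis gives $|\Xi_{O\setminus(\{x\}\cup V)}|\le\rho^{|V|}|\Xi_{O\setminus\{x\}}|$ for every $V$. Apply (5.6) with $U=\{x\}$. The term $J=\emptyset$ equals $\Xi_{O\setminus\{x\}}$. By Lemmas 5.1 and 5.6, the other terms have total modulus at most $(e^{\eta_x}-1)|\Xi_{O\setminus\{x\}}|$. Since $e^{\eta_x}-1\le1-1/\rho$, the induction is complete.

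For the second bound, apply (5.6) to the set $[N]$, with $U=[N]\setminus O$. Then use $|\Xi_{O\setminus V}|\le\rho^{|V|}|\Xi_O|$ and the same two lemmas. ∎

Relabel the particles so that $w_1\le\dots\le w_N$, and define

$$\mathcal K_x(a)=\log\frac{\Xi_{[x]}(a)}{\Xi_{[x-1]}(a)},\qquad\|a\|_{(x)}=\frac{w_x}{c_0}\max_{i\le x}\frac{\|a_i\|_{3/2}}{w_i}.$$

The function $\mathcal K_x$ depends only on $a_1,\dots,a_x$. The vector $c_0w/w_x$ is admissible, and it is at most $c_0$ on $[x]$. By Lemma 5.7, $\mathcal K_x$ is holomorphic and bounded by one on $\{\|a\|_{(x)}<1\}$, and $\mathcal K_x(0)=0$. By Cauchy's estimate, its homogeneous Taylor terms satisfy

$$|\mathcal K^{(m)}_x(a)|\le\|a\|_{(x)}^m. \tag{5.7}$$

Near $a=0$ we have $\sum_x\mathcal K_x=\log\Xi_{[N]}$.

**Lemma 5.8.** Use (M) or (N). Let $w$ be admissible and $\|\phi_i(X^i)\|_3\le w_i$. Suppose that, for some $\epsilon\ge0$ and all real $\theta$,

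$$\sum_i\mathbb E_Q\min\{|\theta\phi_i|^3,|\theta\phi_i|^2\}\le\mathcal R(\theta):=|\theta|^3\|w\|_3^3+\epsilon\theta^2.$$

Then $d_K((S-\mathbb ES)/\sigma)\le\kappa(\|w\|_3^3/\sigma^3+\epsilon/\sigma^2)$.

*Proof.* Let $a_i=e^{\mathrm i\theta\phi_i}-1$ and $z_x=|\theta|w_x/c_0$. Since $w_i\le w_x$ for $i\le x$,

$$\|a\|_{(x)}\le z_x,\qquad\|\theta\phi\|_{(x)}\le z_x,\qquad\|a-\mathrm i\theta\phi\|_{(x)}\le z_x^2.$$

Put $k_x=\mathcal K^{(1)}_x(a)+\mathcal K_x^{(2)}(\mathrm i\theta\phi)$. The first two Taylor terms of $\log\Xi_{[N]}$ give

$$\sum_xk_x=\sum_i\mathbb E_Qa_i-\frac{\theta^2}2\Big(\sigma^2-\sum_i\mathbb E_Q\phi_i^2\Big)=\mathrm i\theta\,\mathbb ES-\frac{\theta^2\sigma^2}2+O(\mathcal R(\theta)).$$

Let $\{x:z_x\le1/2\}=[n]$. For $x\le n$, the bound (5.7) and polarization of $\mathcal K_x^{(2)}$ give $|\mathcal K_x(a)-k_x|\le\kappa z_x^3$. For $x>n$, we have $|k_x|+\kappa_1|\theta|w_x\le\kappa z_x^3$. Therefore

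$$\Xi_{[n]}(a)=\exp\big(\mathrm i\theta\,\mathbb ES-\theta^2\sigma^2/2+O(\mathcal R(\theta))\big).$$

If $n=N$, the left side is $\mathbb Ee^{\mathrm i\theta S}$. If $n<N$, then $\mathcal R(\theta)\ge(c_0/2)^3$, and Lemma 5.7 with the weights $|\theta|w$ gives $|\mathbb Ee^{\mathrm i\theta S}|\le|\Xi_{[n]}(a)|e^{\kappa\mathcal R(\theta)}$. In both cases,

$$\big|\mathbb Ee^{\mathrm i\theta(S-\mathbb ES)}-e^{-\theta^2\sigma^2/2}\big|\le\kappa\,\mathcal R(\theta)\,e^{-\theta^2\sigma^2/2+\kappa\mathcal R(\theta)}.$$

We may assume $\epsilon\le c\sigma^2$ for a small $c$, since otherwise the claim is trivial. For $|\theta|\le c\sigma^2/\|w\|_3^3$, the right side is then at most $\kappa\mathcal R(\theta)e^{-\theta^2\sigma^2/4}$. Esseen's smoothing inequality on this interval gives the result. ∎

### 5.5. Proof of Theorem 3.1

Use the choice (M). Part (a) is Lemma 5.8 with $\epsilon=0$.

For (b), take $a_i=e^{z\phi_i}-1$. If $|z|\le c_0/(4w_x)$, then $\|a\|_{(x)}\le1/2$. So $z\mapsto\mathcal K_x(a)$ is analytic and bounded by one on this disc. Apply Cauchy's estimate to each term of $\log\mathbb Ee^{zS}=\sum_x\mathcal K_x(a)$.

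For (c), center the $\phi_i$. We use the majorant (2.2), handling zero entries by a limit. Lemma 5.5(a) gives $\sigma^2\le\kappa s^2$.

For the lower bound, write $\phi_i(X^i)=\phi_{i,0}(X^i_0)+\int_0^Tg_i(t,X^i)\cdot dB^i_t$. Under $Q$,

$$S=S_0+\mathcal M_T+\int_0^TD_t\,dt,$$

where

$$S_0=\sum_i\phi_{i,0},\qquad\mathcal M=\sum_i\int g_i\cdot dW^i,\qquad D_t=\sum_{i,j}\xi_{ij}\,g_i(t)\cdot\beta_{ij}(t).$$

Let $\gamma(t)=\sum_i\mathbb E_Q|g_i(t)|^2$ and $y(t)^2=\int_t^T\gamma$. Lemma 5.5(a) and (2.2) give $\operatorname{Var}_QD_t\le\kappa\gamma(t)$ for a.e. $t$. With $(\mathscr F_t)$ the canonical filtration,

$$\mathcal M_T-\mathcal M_t=S-\mathbb E_Q[S\mid\mathscr F_t]-\int_t^T\big(D_u-\mathbb E_Q[D_u\mid\mathscr F_t]\big)\,du.$$

Taking $L^2(Q)$ norms, we get, for $t\le t'\le T$,

$$y(t)\le\sigma+\kappa\int_t^T\sqrt{\gamma}\le\sigma+\kappa\sqrt{t'-t}\,y(t)+\kappa\sqrt T\,y(t').$$

Iterate backward from $y(T)=0$, in steps with $\kappa\sqrt{t'-t}\le1/2$. This gives $y(0)\le\kappa\sigma$. The decomposition of $S$ then gives $\|S_0\|_2\le\kappa\sigma$. Since the initial conditions are independent, $s^2=\|S_0\|_2^2+y(0)^2\le\kappa\sigma^2$.

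The Berry–Esseen bound in (c) now follows from (a) and (2.2).

For the last assertion, normalize $s=1$, and choose $\varepsilon_N\to0$ with $\sum_i\mathbb E[\zeta_i^2;|\zeta_i|>\varepsilon_N]\to0$. By the upper variance bound, the sum of the $\zeta_i1_{\{|\zeta_i|>\varepsilon_N\}}$ has vanishing variance. The Berry–Esseen bound for the sum of the remaining parts is $O(\varepsilon_N)$. Slutsky's lemma completes the proof. ∎

### 5.6. Proof of Lemma 3.1

From now on we use (N). For $\psi\in\mathcal H$, write $\psi_i(X^i)=\psi_{i,0}(X^i_0)+\int_0^Tg_i(t,X^i)\cdot dB^i_t$. By the Itô isometry,

$$(A\psi)_j(y)=\sum_i\xi_{ij}\int_0^T\big\langle g_i(t,\cdot)\cdot b^c_{ij}(t,\cdot,y),\mu^i\big\rangle\,dt. \tag{5.8}$$

This is the time integral of a process that is adapted in $y$ and bounded by $k(t)=2L\sum_i\xi_{ij}\|g_i(t)\|_2$.

Let $\theta=(8L\Lambda)^2$, and define the seminorm

$$\mathsf n(\psi_i)^2=\int_0^Te^{2\theta t}\|g_i(t)\|_2^2\,dt=v(0)^2+2\theta\int_0^Te^{2\theta t}v(t)^2\,dt,$$

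where $v(t)=\|\psi_i-\mathbb E_P[\psi_i\mid\mathscr F_t]\|_2$. The function $v$ corresponding to $(A\psi)_j$ is at most $\int_t^Tk$. The Cauchy–Schwarz and Young inequalities give

$$\mathsf n((A\psi)_j)^2\le\frac5{2\theta}\int_0^Te^{2\theta t}k(t)^2\,dt.$$

By Minkowski's inequality and (5.8),

$$\mathsf n((A\psi)_j)\le\frac1{2\Lambda}\sum_i\xi_{ij}\,\mathsf n(\psi_i),\qquad\|(A\psi)_j\|_\infty\le2L\sqrt T\sum_i\xi_{ij}\,\mathsf n(\psi_i).$$

If $\|\phi_i\|_2\le w_i$, then $\mathsf n(\phi_i)\le e^{\theta T}w_i$. It follows that $\|(A^n\phi)_j\|_\infty\le\kappa2^{-n}w_j$ for $n\ge1$.

By (2.2), the same argument with $2\Lambda$ applies to every $\phi\in\mathcal H$. So $\sum_nA^n\phi$ always converges, and $I-A$ is invertible. The remaining claims follow from the bound on $A^n\phi$ and (2.2). ∎

### 5.7. Proof of Theorem 3.2

Lemma 5.4 gives $|\mathbb ES|\le\kappa\Delta$.

Let $\psi=(I-A)^{-1}\phi$, with $\psi_{i,0}$ and $g_i$ as in Section 5.6. Put $F_i=\psi_{i,0}^2+\int_0^T|g_i|^2dt$. Then $\sum_i\mathbb E_PF_i=\varsigma^2$. Lemma 3.1 and the Burkholder–Davis–Gundy inequality give $\|F_i\|_{3/2}\le\kappa w_i^2$.

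From $\phi=\psi-A\psi$ and (5.8), we have $S=\mathcal M+R$ under $Q$, where

$$\mathcal M=\sum_i\Big(\psi_{i,0}+\int_0^Tg_i\cdot dW^i\Big),\qquad R=\sum_{i,j}\xi_{ij}u_{ij}(X^i,X^j),$$

$$u_{ij}(x,y)=\int_0^T\Big(g_i(t,x)\cdot b^c_{ij}(t,x,y)-\big\langle g_i(t,\cdot)\cdot b^c_{ij}(t,\cdot,y),\mu^i\big\rangle\Big)dt .$$

Each $u_{ij}$ is centered in both arguments, and $\|u_{ij}(X^i,X^j)\|_3\le\kappa w_i$. Lemma 5.5(b), with $u'_{ij}=2\phi_i-u_{ij}$, gives

$$|\sigma^2-\operatorname{Var}_Q\mathcal M|=|\operatorname{Cov}_Q(R,2S-R)|\le\kappa\Delta'.$$

Moreover $\operatorname{Var}_Q\mathcal M=\sum_i\mathbb E_QF_i$, and by Lemma 5.4 this differs from $\varsigma^2$ by at most $\kappa\Delta'$. Hence $|\sigma^2-\varsigma^2|\le\kappa\Delta'$.

Lemma 5.4 also gives

$$\mathbb E_Q\min\{|\theta\phi_i|^3,|\theta\phi_i|^2\}\le|\theta|^3w_i^3+\theta^2\delta_iw_i^2.$$

So Lemma 5.8 applies with $\epsilon=\kappa\Delta'$.

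We may assume that $\Delta'/\varsigma^2$ is small, so that $\sigma$ and $\varsigma$ are comparable. Replacing $\sigma$ by $\varsigma$ then changes $d_K$ by at most $\kappa\Delta'/\varsigma^2$. This proves the first bound on $d_K$. Removing the centering costs at most $|\mathbb ES|/\varsigma$. Since $\Delta'/\varsigma^2\le\|w\|_3^3/\varsigma^3+\Delta/\varsigma$, the second bound follows. ∎

### 5.8. Proof of Corollary 3.1

The operator norm of $\xi$ on $\ell^2$ is at most $\sqrt\Lambda$. Hence $\operatorname{Trace}\xi^n\le\Lambda^{(n-2)/2}\sum_{i,j}\xi_{ij}^2$ for $n\ge2$. For a constant vector $w_i\equiv w_0$, this gives

$$\Delta\le2w_0\tau,\qquad\Delta'\le2w_0^2\tau,\qquad\sum_i\delta_i\le\kappa\tau.$$

By Lemma 3.1, $\varsigma\ge c$. Since $m_3\ge1$, part (a) is Theorem 3.2 with $w_0=m_3N^{-1/2}$.

For (b), let $\varphi_i'$ be $\varphi_i1_{\{|\varphi_i|\le\sqrt N\}}$, centered under $\mu^i$. Define $S'$ and $\varsigma'$ accordingly. By uniform integrability, the following hold uniformly in $i$:

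$$\mu^i(|\varphi_i|>\sqrt N)=o(N^{-1}),\qquad\|\varphi_i-\varphi'_i\|_2=o(1),\qquad\|\varphi'_i\|_3^3=o(\sqrt N).$$

The centering constants are uniformly $o(N^{-1/2})$. By Lemma 5.4,

$$\sum_iQ(|\varphi_i|>\sqrt N)\le o(1)+\kappa\tau N^{-2/3}\to0,\qquad|\mathbb ES'|\le\kappa\tau N^{-1/2}\max_i\|\varphi'_i\|_2\to0 .$$

Thus $S-S'\to0$ in probability. Also $\varsigma-\varsigma'\to0$ by Lemma 3.1. Theorem 3.2 applies to $S'$ with $w_0=o(N^{-1/3})$. Then $\|w\|_3^3\to0$ and $\Delta'\to0$, so $d_K((S'-\mathbb ES')/\varsigma')\to0$. ∎

## 6. Proof of Theorem 4.1

We need one more estimate for the model (1.1).

**Lemma 6.1.** Use (N). Let $H_j(x,y)$ be real, bounded by one, and centered in $y$ under $\mu^j$. Then, for every $i$,

$$\mathbb E_Q\Big(\sum_j\xi_{ij}H_j(X^i,X^j)\Big)^4\le\kappa\max_{k,l}\xi_{kl}^2 .$$

*Proof.* Expand the fourth power, and use the forest with roots $i,j_1,\dots,j_4$. Summing against $\prod_r\xi_{ij_r}$ makes the last four roots children of the first. By Lemma 5.3(b), the value $[\,\cdot\,]_\omega$ of a term vanishes unless each of their four trees contains a repeated label.

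In that case, when the labels are revealed with parents before children, at least two individuals repeat an earlier label. Given the shape and the past, each individual does so with probability at most $|\mathcal F|\max\xi_{kl}$. So the event has conditional probability at most $|\mathcal F|^4\max\xi_{kl}^2$. Apply Lemmas 5.1 and 5.2. ∎

*Completing the proof.* Constants now depend on the quantities listed in Theorem 4.1. Fix a realization of $(U_0,\bar W)$. The process $U-\Sigma\bar W$ solves an ordinary differential equation driven by $\boldsymbol\mu^N$, so $U$ is a progressively measurable functional of the particle paths. Let $\hat Q$ be the conditional law of the particles in (4.1), and let $Q$ be the law of the model (4.2).

We linearize the factor as in [4, Section 7.2]. Put $\bar e(t)=e_{\bar b}(r_t,\boldsymbol\mu^N_t)$ and $e_i(t)=e_{b_\alpha}(X^i_t,r_t,\boldsymbol\mu^N_t)$, where the empirical measures are those of the coordinate processes. Condition 4.1 and Gronwall's inequality give

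$$|U_t-Y_t|^2\le\kappa\int_0^t\bar e(u)\,du.$$

Variation of constants then gives

$$\Big|U_t-Y_t-\sum_\gamma\frac1{N_\gamma}\sum_{j\text{ of type }\gamma}s_\gamma(t,X^j)\Big|\le\kappa\int_0^t\bar e(u)\,du.$$

Insert this in the expansion of $b_\alpha$. The difference $\theta_i(t)$ between the drifts of particle $i$ under $\hat Q$ and under $Q$ then satisfies

$$|\theta_i(t)|\le\kappa\Big(e_i(t)+\int_0^t\bar e(u)\,du\Big).$$

Both $e_i$ and $\bar e$ are finite sums of squares of averages of the kind in Lemma 6.1. Since $\max\xi_{kl}\le1/(\lambda N)$, we get $\mathbb E_Q|\theta_i(t)|^2\le\kappa N^{-2}$. By Girsanov's theorem and Pinsker's inequality,

$$\|Q-\hat Q\|_{\rm TV}^2\le\sum_i\mathbb E_Q\int_0^T|\theta_i(t)|^2dt\le\frac\kappa N .$$

It remains to bound the error under $Q$. Let $m_p=\max_\alpha\|\varphi_\alpha^c\|_{L^p(\mu^\alpha)}$. The model (4.2) has bounded columns and bounded $\tau$, so $\varsigma\ge c\,m_2$ by Lemma 3.1. Theorem 3.2, with $w_i\equiv(\lambda N)^{-1/2}m_3$, bounds $d_K(S/\varsigma)$ under $Q$ by $\kappa N^{-1/2}(m_3/m_2)^3$. Since $m_3\ge m_2$, adding the total variation distance proves the theorem. ∎

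## Appendix. Proof of Lemma 5.6

For a set $D$ of sites, let $\tilde\Gamma(D)$ be $\Gamma(D)$ times one factor $\rho$ for each site of $D$ at level $M$. This weight is multiplicative over sites, and $\tilde\Gamma(C(J))=\Gamma(C(J))\rho^{|V(J)|}$.

Fix a set $E$ of sites, thought of as already explored. An **$E$-path** from $i$ is a directed path starting at $(i,1)$ whose sites, except possibly the last, lie outside $E$. The path may consist of one site. Let $V_E(i)$ be the set of particles at the endpoints of such paths. Let $C_E(i)$ be the set of endpoints outside $E$, and put $C_E(J)=\bigcup_{i\in J}C_E(i)$. All these sets depend only on words outside $E$.

Let $U\subset U_1\subset O$ and $\mathcal P\subset[N]\times U_1$. Call $J$ **good** for $(E,U_1,\mathcal P)$ if the following hold.

1. $V_E(i)\subset O$ for all $i\in J$.
2. The sets $U_1$ and $V_E(i)$, $i\in J$, have a connected intersection graph.
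3. If $i\in J$ and $y\in V_E(i)\cap U_1$, then $(i,y)\in\mathcal P$.

We claim that

$$R_n(E,U_1,\mathcal P):=\sum_{|J|\le n}u^J\,\mathbf E\big[\tilde\Gamma(C_E(J));\,J\text{ good}\big]\le\prod_{(i,y)\in\mathcal P}(1+\eta_{iy}). \tag{A.1}$$

The lemma follows by taking $n=N$, $E=\emptyset$, $U_1=U$ and $\mathcal P=[N]\times U$.

We use induction on $n$ and, for fixed $n$, on $|\mathcal P|$. If $n=0$ or $\mathcal P=\emptyset$, only $J=\emptyset$ contributes, and $R_n=1$. Otherwise, pick $(i,y)\in\mathcal P$ and let $\mathcal P^-=\mathcal P\setminus\{(i,y)\}$. A good set $J$ is either good for $(E,U_1,\mathcal P^-)$, or it satisfies $i\in J$ and $y\in V_E(i)\subset O$.

In the second case, put

$$E'=E\cup C_E(i),\qquad U'=U_1\cup V_E(i),\qquad\mathcal P'=\mathcal P^-\cup\big([N]\times(U'\setminus U_1)\big).$$

An $E$-path that is not an $E'$-path passes through $C_E(i)$. So, for each $l\in J\setminus\{i\}$,

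$$V_{E'}(l)\subset V_E(l)\subset V_{E'}(l)\cup V_E(i),$$

and $V_{E'}(l)$ either equals $V_E(l)$ or meets $V_E(i)$.

It follows that $J\setminus\{i\}$ is good for $(E',U',\mathcal P')$. Properties 1 and 3 are immediate. For property 2, a component of the new graph not containing $U'$ would consist of unchanged sets. It would then also be a component of the old graph, which is impossible. Furthermore, $C_E(J)$ is the disjoint union of $C_E(i)$ and $C_{E'}(J\setminus\{i\})$.

Given $C_E(i)$ and the words on it, the triple $(E',U',\mathcal P')$ is determined. The words outside $E'$ keep their original product law. Hence

$$R_n(E,U_1,\mathcal P)\le R_n(E,U_1,\mathcal P^-)+u_i\,\mathbf E\big[\tilde\Gamma(C_E(i))\,R_{n-1}(E',U',\mathcal P');\,y\in V_E(i)\subset O\big].$$

Let $\Pi$ be the product in (A.1) taken over $\mathcal P^-$. By induction, the first term is at most $\Pi$. Each $z\in U'\setminus U_1$ lies in $O\setminus U$, so $\prod_l(1+\eta_{lz})\le e^{\eta_z}\le\rho$. By induction again,

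$$R_{n-1}(E',U',\mathcal P')\le\Pi\,\rho^{|V_E(i)|}.$$

Since $C_E(i)\subset C(\{i\})$ and $V_E(i)\subset V(\{i\})$, the second term is at most $\eta_{iy}\Pi$. This proves (A.1). ∎
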